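# A short proof of asymptotic normality for online debiasing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Least squares need not be asymptotically normal when the covariates are chosen adaptively. Khamaru, Deshpande, Lattimore, Mackey and Wainwright proved that an online debiasing correction restores a Gaussian limit. Their proof combines the almost sure error bound of Lai and Wei, a martingale central limit theorem, and a stability lemma for the debiasing weights. We prove their theorem at full strength without invoking any of the three. The proof consists of telescoping sums at a fixed sample size, and its main observation is that the recursion defining the weights is already a Lindeberg interpolation. We also give a short proof of their $d\log n$ minimax lower bound, using a design under which the responses are i.i.d. Gaussian under both competing hypotheses.

*MSC2020:* 62E20, 60F05. *Keywords:* adaptive linear regression, online debiasing, asymptotic normality, minimax lower bound.

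## 1. Introduction

Suppose that covariates $x_i\in\mathbb R^d$ and responses $y_i\in\mathbb R$ arrive sequentially and obey
$$y_i=\langle x_i,\theta^*\rangle+\epsilon_i,\qquad i=1,\dots,n,\tag{1}$$
for an unknown vector $\theta^*$. The design is *adaptive*: for some filtration $\{\mathcal F_i\}_{i\ge0}$, each $x_i$ is $\mathcal F_{i-1}$-measurable, and $\{\epsilon_i\}$ is a martingale difference sequence. The ordinary least squares (OLS) estimate satisfies
$$\widehat\theta_{\rm LS}-\theta^*=S_n^{-1}m_n,\qquad\text{where}\quad S_n:=\sum_{i=1}^n x_ix_i^\top,\quad m_n:=\sum_{i=1}^n x_i\epsilon_i.\tag{2}$$

Lai and Wei [11] proved that OLS is consistent under mild growth conditions on $S_n$. They also showed that it can have a non-Gaussian limit when $S_n$ is not asymptotically deterministic. The main theorem of Khamaru et al. [9, Theorem 1] states that a corrected version of OLS is asymptotically normal without this stability requirement. Our purpose is to give a simpler proof of that theorem.

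### Contributions

The proof in [9] splits the error into a bias and a martingale. It bounds the bias by citing an almost sure estimate [11, Lemma 1], which in turn rests on martingale strong laws. For the martingale, it proves a matrix stability lemma and then applies Dvoretzky's central limit theorem [7].

We keep the split and treat both terms from first principles.

- A single scalar telescoping sum replaces both the stability lemma and the central limit theorem. We never have to show that the conditional covariance converges.
- The almost sure estimate is replaced by a tail bound at fixed $n$, obtained by telescoping and Markov's inequality.

The only limit theorems we use are bounded convergence, Slutsky's theorem and Lévy's continuity theorem. There are no stopping times, maximal inequalities or martingale limit theorems. As a by-product, the proof covers triangular arrays and gives explicit bounds for both terms.

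The heaviest calculation in [9] is the proof of the $d\log n$ lower bound [9, Theorem 2(b)]. We replace it with one trace computation and the Cauchy–Schwarz inequality.

### Related work

Online debiasing and its bias–martingale decomposition are due to Deshpande et al. [5]. The energy identity (9) below is the scalar form of an identity in [9, Appendix B]. Ying, Khamaru and Zhang [14] use a related identity for different weights, again together with a martingale central limit theorem.

Our tools have classical sources. Exchanging summands for Gaussians one at a time is Lindeberg's method, and Bolthausen [2] applies it to martingales by assigning the unused variance to a Gaussian. Our point is that the debiasing recursion supplies this Gaussian itself. The pathwise inequality (6) is a form of the recursion of Lai and Wei [11], and is also the regret bound for the Vovk–Azoury–Warmuth forecaster [1, 13]. Lemma 1 is a fixed-time variant of the Dubins–Savage inequality [6] and its $L^p$ extension [10]. We prove it by combining the weighting device of Hájek, Rényi and Chow [4] with the pointwise inequality associated with von Bahr and Esseen.

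For the lower bound, the two hypotheses and the idea of cancelling the posterior mean come from Lattimore [12], as discretized in [9]. What we add is a geometric choice of scales, which removes the discretization errors, and a weighted form of Le Cam's affinity argument. Hu and Simchi-Levi [8] use a related discrete-time design to bound the error of kernel ridge regression from below. Chen et al. [3] show that the self-normalized OLS error can grow linearly in $n$ when $d\ge2$. These last two results concern particular estimators, whereas Theorem 2 concerns all estimators.

### Notation

We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_{\rm op}$ for the operator norm, $e_k$ for the standard basis vectors, and $\iota=\sqrt{-1}$. A sequence is *predictable* if its $i$th term is $\mathcal F_{i-1}$-measurable. We set $\mathbb E_{i-1}=\mathbb E[\,\cdot\mid\mathcal F_{i-1}]$, computed under regular conditional laws, so that predictable factors act as constants. The proof of Theorem 1 takes unconditional expectations only of bounded or nonnegative variables, so the covariates need not be integrable.

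## 2. From least squares to the debiased estimator

The estimator of [9] is tuned by a non-random scalar $\gamma_n>0$ and by predictable positive definite matrices $\Gamma_1,\dots,\Gamma_n$, which may depend on $n$. Put $z_i:=\Gamma_i^{-1/2}x_i$. Starting from $\Delta_0=I$, define
$$w_i:=\frac{\Delta_{i-1}z_i}{\gamma_n/2+\|z_i\|^2},\qquad \Delta_i:=\Delta_{i-1}-w_iz_i^\top.\tag{3}$$
Both $w_i$ and $\Delta_i$ are predictable. The *online debiasing estimator* is
$$\widehat\theta_{\rm OD}:=\widehat\theta_{\rm LS}+S_n^{-1/2}\sum_{i=1}^n w_i\big(y_i-\langle x_i,\widehat\theta_{\rm LS}\rangle\big).\tag{4}$$
It may be defined arbitrarily when $S_n$ is singular. As in [9], we write $W_nX_n=\sum_{i=1}^n w_ix_i^\top$.

## 3. Main results

Section 3.1 states the normality theorem, in which $d$ is fixed and $n\to\infty$. Section 3.2 states the lower bound, which is non-asymptotic.

### 3.1 Asymptotic normality

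We work under the hypotheses of [9].

**Assumption A.**

**(A1)** For some $\sigma,\delta>0$, we have $\mathbb E_{i-1}\epsilon_i=0$ and $\mathbb E_{i-1}\epsilon_i^2=\sigma^2$ for all $i$, and $\sup_i\mathbb E_{i-1}|\epsilon_i|^{2+\delta}<\infty$ almost surely.

**(A2)** Almost surely, $\lambda_{\min}(S_n)\to\infty$ and $\log\lambda_{\max}(S_n)/\lambda_{\min}(S_n)\to0$.

**(A3)** The following quantities tend to zero in probability:

- (a) *Asymptotic negligibility:* $\ \eta_n:=\max_{i\le n}\|z_i\|^2/\gamma_n$.
- (b) *Vanishing bias:* $\ \sqrt{\gamma_n\log\lambda_{\max}(S_n)}\;\|I-W_nX_nS_n^{-1/2}\|_{\rm op}$.
- (c) *Variance stability:* $\ \|\Delta_n\|_{\rm op}=\|I-\sum_{i=1}^n w_ix_i^\top\Gamma_i^{-1/2}\|_{\rm op}$.

The supremum in (A1) may be random. In [9] it is written as a maximum over $i\le n$. We read that bound as uniform in $n$, as the appeal to [11] there requires. Appendix A shows that some uniformity is necessary.

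**Theorem 1** (Khamaru et al. [9]). *Suppose that (A1)–(A3) hold and that $\widehat\sigma^2\to\sigma^2$ in probability. Then*
$$\sqrt{\gamma_n/\widehat\sigma^2}\;S_n^{1/2}(\widehat\theta_{\rm OD}-\theta^*)\xrightarrow{\ d\ }\mathcal N(0,I).$$

The proof is in Section 4.1. It starts from the decomposition obtained by substituting (1) and (2) into (4):
$$\sqrt{\gamma_n}\,S_n^{1/2}(\widehat\theta_{\rm OD}-\theta^*)=\underbrace{\sqrt{\gamma_n}\,\big(I-W_nX_nS_n^{-1/2}\big)S_n^{-1/2}m_n}_{b_n}+\underbrace{\sqrt{\gamma_n}\sum_{i=1}^n w_i\epsilon_i}_{v_n}.\tag{5}$$

To see why $v_n$ should be Gaussian, let $G\sim\mathcal N(0,\sigma^2I)$ be independent of the data, and consider the path
$$\sqrt{\gamma_n}\sum_{j\le i}w_j\epsilon_j+\Delta_iG,\qquad i=0,\dots,n.$$
It starts at $G$, and by (A3)(c) it ends near $v_n$. At each step, the recursion (3) removes from the second term almost exactly the variance that it adds to the first. The law therefore hardly changes along the path.

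The proof uses the moment bound only through $\max_{i\le n}\mathbb E_{i-1}|\epsilon_i|^{2+\delta}=O_p(1)$, and (A2) only through $\mathbb P(\lambda_{\min}(S_n)\ge2)\to1$. Under these weaker conditions, the data and the filtration may change with $n$.

### 3.2 A minimax lower bound

A *selection algorithm* chooses each $x_i$ from the earlier observations, without access to $\theta^*$.

**Theorem 2.** *Let the noise be i.i.d. $\mathcal N(0,\sigma^2)$, let $d\ge2$, and let $6d\le\Lambda\le\sqrt n$. There is a selection algorithm for which $S_n$ is almost surely invertible and*
$$\inf_{\widehat U}\ \sup_{\theta^*\in\mathbb R^d}\ \mathbb E\left[\frac{(\widehat U-\theta_d^*)^2}{e_d^\top S_n^{-1}e_d}\right]\ \ge\ \frac{\sigma^2\Lambda}{50},$$
*where the infimum is over all estimators.*

The proof is in Section 4.2. If $n\ge e^{24}d^3$, then $\Lambda=\frac14d\log n$ is admissible, because $24\le\log n\le3n^{1/6}$ and $d\le n^{1/3}$. This gives the bound $\sigma^2d\log(n)/200$ and proves [9, Theorem 2(b)]. For $n\ge36d^2$, the choice $\Lambda=\sqrt n$ gives a larger bound, using covariates whose scales vary much more widely. Parts (a) and (c) of [9, Theorem 2] need additional hypotheses, as Appendix A shows, and we do not reprove them.

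## 4. Proofs of the theorems

### 4.1 Proof of Theorem 1

Dividing $y_i$, $\theta^*$ and $\epsilon_i$ by $\sigma$, we may take $\sigma=1$. By Jensen's inequality, we may also take $\delta\le1$. Set
$$\kappa_i:=\mathbb E_{i-1}|\epsilon_i|^{2+\delta}\ge1,\qquad K_n:=\max_{i\le n}\kappa_i=O_p(1).$$
By (5) and Slutsky's theorem, it is enough to show that $b_n\to0$ in probability and $v_n\to\mathcal N(0,I)$ in distribution.

#### Analysis of $b_n$

In view of (A3)(b), we need only show that $\|S_n^{-1/2}m_n\|^2=O_p(\log\lambda_{\max}(S_n))$. Let $V_i:=I+S_i$ and $Q_i:=m_i^\top V_i^{-1}m_i$, and define the predictable quantities
$$g_i:=V_i^{-1}m_{i-1},\qquad a_i:=\langle x_i,g_i\rangle,\qquad h_i:=x_i^\top V_i^{-1}x_i.$$
Expanding $m_i=m_{i-1}+x_i\epsilon_i$ in $Q_i$, and completing the square in $Q_{i-1}$, gives
$$\begin{aligned}Q_i&=\langle g_i,m_{i-1}\rangle+2a_i\epsilon_i+h_i\epsilon_i^2,\\ Q_{i-1}&\ge2\langle g_i,m_{i-1}\rangle-g_i^\top V_{i-1}g_i=\langle g_i,m_{i-1}\rangle+a_i^2.\end{aligned}$$
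We subtract and sum over $i$ to obtain
$$Q_n\le\sum_{i=1}^n(2a_i\epsilon_i-a_i^2)+\sum_{i=1}^nh_i\epsilon_i^2.\tag{6}$$
Since $\det V_{i-1}=(1-h_i)\det V_i$, we also have $0\le h_i<1$ and $\sum_ih_i\le\log\det V_n$. One scalar lemma controls both sums in (6).

**Lemma 1.** *Let $1<p\le2$. Let $\xi_i$ be adapted and $\alpha_i\ge0$ be predictable, with $\mathbb E_{i-1}\xi_i=0$ and $\mathbb E_{i-1}|\xi_i|^p\le4\alpha_i$. Then for every $t>0$,*
$$\mathbb P\Big(\sum_{i=1}^n\xi_i>t+\sum_{i=1}^n\alpha_i\Big)\le\frac{8\,t^{1-p}}{p-1}.$$

The proof appears at the end of this subsection. We apply the lemma with
$$(p,\xi_i,\alpha_i)=\big(2,\ 2a_i\epsilon_i,\ a_i^2\big)\qquad\text{and}\qquad(p,\xi_i,\alpha_i)=\big(1+\tfrac\delta2,\ h_i(\epsilon_i^2-1),\ h_i\kappa_i\big).$$
The second choice is allowed because $h_i^p\le h_i$ and $|\epsilon_i^2-1|^p\le|\epsilon_i|^{2+\delta}+1$. Inequality (6) then yields
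$$\mathbb P\big(Q_n>2t+2K_n\log\det V_n\big)\le\frac8t+\frac{16}{\delta\,t^{\delta/2}}.\tag{7}$$
With probability tending to one we have $\lambda_{\min}(S_n)\ge2$, and on this event
$$\|S_n^{-1/2}m_n\|^2\le2Q_n,\qquad 1\le\log\det V_n\le2d\log\lambda_{\max}(S_n).\tag{8}$$
Since $K_n=O_p(1)$, the bounds (7) and (8) give the required estimate.

#### Analysis of $v_n$

Fix $u\in\mathbb R^d$, and set $q_i:=\Delta_i^\top u$ and $c_i:=\sqrt{\gamma_n}\langle u,w_i\rangle$. By (3),
$$q_i=q_{i-1}-\langle u,w_i\rangle z_i,\qquad\langle q_{i-1},z_i\rangle=(\gamma_n/2+\|z_i\|^2)\langle u,w_i\rangle.$$
Expanding $\|q_i\|^2$ gives the energy identity
$$s_i:=\|q_{i-1}\|^2-\|q_i\|^2=(\gamma_n+\|z_i\|^2)\langle u,w_i\rangle^2.\tag{9}$$
In particular $\|q_i\|\le\|u\|$. As $u$ is arbitrary, $\|\Delta_n\|_{\rm op}\le1$. We also read off
$$\sum_{i=1}^ns_i\le\|u\|^2,\qquad0\le s_i-c_i^2\le\eta_ns_i,\qquad s_i\le\frac{4\langle q_{i-1},z_i\rangle^2}{\gamma_n}\le4\eta_n\|u\|^2.\tag{10}$$

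We now telescope the characteristic function of the path in Section 3.1, with $G$ integrated out:
$$\Phi_i:=\exp\Big(\iota\sum_{j\le i}c_j\epsilon_j-\tfrac12\|q_i\|^2\Big).$$
Its endpoints satisfy $\Phi_0=e^{-\|u\|^2/2}$ and $|\Phi_n-e^{\iota\langle u,v_n\rangle}|\le\|q_n\|^2/2$. The increment $\Phi_i-\Phi_{i-1}$ equals $e^{\iota c_i\epsilon_i}-e^{-s_i/2}$ times the factor $\exp(\iota\sum_{j<i}c_j\epsilon_j-\|q_i\|^2/2)$, which is predictable and has modulus at most one. Hence
$$|\mathbb E\Phi_n-\Phi_0|\le\mathbb E\sum_{i=1}^nD_i,\qquad\text{where}\quad D_i:=\big|\mathbb E_{i-1}e^{\iota c_i\epsilon_i}-e^{-s_i/2}\big|.$$

Both terms in $D_i$ lie within $s_i/2$ of $1$, so $D_i\le s_i$. Moreover, the Taylor bound $|e^{\iota x}-1-\iota x+x^2/2|\le\min(x^2,|x|^3)\le|x|^{2+\delta}$ and (10) give
$$D_i\le K_n|c_i|^{2+\delta}+\frac{s_i-c_i^2}2+\frac{s_i^2}8\le s_i\zeta_n,\qquad\zeta_n:=K_n\big(4\eta_n\|u\|^2\big)^{\delta/2}+\frac{\eta_n(1+\|u\|^2)}2.$$
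Summing over $i$ and using $\sum_is_i\le\|u\|^2$, we conclude that
$$\big|\mathbb Ee^{\iota\langle u,v_n\rangle}-e^{-\|u\|^2/2}\big|\le\|u\|^2\;\mathbb E\Big[\min(1,\zeta_n)+\tfrac12\|\Delta_n\|_{\rm op}^2\Big].\tag{11}$$
The integrand is at most $3/2$, and it tends to zero in probability by (A3)(a) and (A3)(c). Bounded convergence and Lévy's continuity theorem give $v_n\to\mathcal N(0,I)$ in distribution.

#### Proof of Lemma 1

The function $f(x)=|x|^p$ satisfies $|f'(x+y)-f'(x)|\le2p|y|^{p-1}$, so that $f(x+y)\le f(x)+f'(x)y+2|y|^p$. Let $M_i:=\sum_{j\le i}\xi_j$ and $B_i:=t+\sum_{j\le i}\alpha_j$. Since $B_i$ is predictable and nondecreasing,
$$\mathbb E_{i-1}\frac{|M_i|^p}{B_i^p}\le\frac{|M_{i-1}|^p}{B_{i-1}^p}+\frac{8\alpha_i}{B_i^p}.$$
Now $\sum_i\alpha_i/B_i^p\le\int_t^\infty x^{-p}\,dx$, so telescoping gives $\mathbb E|M_n/B_n|^p\le8t^{1-p}/(p-1)$. Markov's inequality proves the lemma, and with it Theorem 1. ∎

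### 4.2 Proof of Theorem 2

By running the algorithm on $y_i/\sigma$, we may take $\sigma=1$. The hypotheses force $n\ge36d^2$. Hence $\beta:=\Lambda/n$ satisfies $n\beta^2\le1$ and $\beta\le1/12$.

#### The design

Split the $n$ rounds into $d-1$ consecutive blocks whose lengths differ by at most one. Each length $N$ satisfies $N\ge n/d\ge6/\beta$. Put
$$\tau_j:=(1+\beta)^j,\qquad\nu_j:=\sqrt{\tau_j-\tau_{j-1}}=\sqrt{\beta\tau_{j-1}}.$$
In round $j$ of block $k$, starting from $\mu_{k,0}=0$, select $x_{k,j}$, observe $y_{k,j}$, and update as follows:
$$x_{k,j}:=\nu_j(e_k-\mu_{k,j-1}e_d),\qquad\mu_{k,j}:=\mu_{k,j-1}+\nu_jy_{k,j}/\tau_j.$$
All covariates are functions of the response vector $y\in\mathbb R^n$.

#### Two Gaussian laws

Let $p_0$ be the density of $y$ when $\theta^*=0$, namely that of $\mathcal N(0,I_n)$. Let $p_1$ be its marginal density when $\theta^*=(\varphi,1)$ with $\varphi\sim\mathcal N(0,I_{d-1})$. In the second case,
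$$y_{k,j}=\nu_j(\varphi_k-\mu_{k,j-1})+\epsilon_{k,j}.$$
Suppose that, given the past, $\varphi_k\sim\mathcal N(\mu_{k,j-1},1/\tau_{j-1})$. This holds for $j=1$, since earlier blocks do not involve $\varphi_k$. Then $y_{k,j}$ is conditionally Gaussian with mean zero and variance $1+\nu_j^2/\tau_{j-1}=1+\beta$, and Bayes' rule gives the new posterior $\mathcal N(\mu_{k,j},1/\tau_j)$. By induction, $p_1$ is exactly the density of $\mathcal N(0,(1+\beta)I_n)$.

#### The information in direction $e_d$

The leading $(d-1)\times(d-1)$ block of $S_n$ is diagonal and positive definite. Its Schur complement is
$$J(y):=\min_{\theta:\,\theta_d=1}\theta^\top S_n\theta=\sum_k\min_{c\in\mathbb R}\sum_j\nu_j^2(c-\mu_{k,j-1})^2.$$
Whenever $J>0$, the matrix $S_n$ is invertible and $J=1/(e_d^\top S_n^{-1}e_d)$. Since the $\mu_{k,j}$ are linear in $y$, the function $J$ is a positive semidefinite quadratic form. Let $T$ be its trace.

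When $y$ is the basis vector for round $l$ of a block of length $N$, we have $\mu_{k,j-1}=(\nu_l/\tau_l)\mathbf 1\{j>l\}$ in that block, and the other blocks contribute nothing. Thus
$$J(y)=\frac{\nu_l^2}{\tau_l^2}\cdot\frac{AB}{A+B},\qquad A:=\tau_l-1,\quad B:=\tau_N-\tau_l.$$
If $1/\beta\le l\le N-1/\beta$, Bernoulli's inequality gives $A\ge\tau_l/2$ and $B\ge\tau_l$, so that $J(y)\ge\nu_l^2/(3\tau_l)\ge\beta/4$. There are at least $N-2/\beta-1\ge N/2$ such indices. Summing over the blocks gives
$$T\ge n\beta/8=\Lambda/8.\tag{12}$$
In particular $J>0$ Lebesgue almost everywhere. Since $y$ has a density under every $\theta^*$, the matrix $S_n$ is almost surely invertible.

#### Main argument

The function $\sqrt{p_0p_1}$ equals $\rho$ times the density of $\mathcal N(0,sI_n)$, where
$$s=\frac{2+2\beta}{2+\beta}\ge1,\qquad\rho^2=\Big(1+\frac{\beta^2}{4(1+\beta)}\Big)^{-n/2}\ge e^{-n\beta^2/8}\ge\frac78.$$
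Let $R$ be the worst-case risk of an estimator $\widehat U$. Then $\int J\widehat U^2p_0\le R$ and $\int J(1-\widehat U)^2p_1\le R$. (For a randomized estimator, integrate over its randomness as well.) By the Cauchy–Schwarz inequality,
$$\rho T\le\int J\sqrt{p_0p_1}\le\int J\big(|\widehat U|+|1-\widehat U|\big)\sqrt{p_0p_1}\le\sqrt{R(1+\beta)T}+\sqrt{RT}\le\sqrt{5RT}.$$
Together with (12), this gives $R\ge\rho^2T/5\ge\Lambda/50$. ∎

For $\Lambda=\frac14d\log n$, the covariates have moderate size, as they do in [9]. Indeed, $\tau_{j-1}\le e^{2\Lambda/d}=\sqrt n$, so $\nu_j\le1$. Also $\mathbb E\mu_{k,j}^2\le\sum_{l\ge1}\beta/\tau_l=1$ under both $p_0$ and $p_1$. Hence $\mathbb E\|x_i\|^2\le2$ under both laws.

## 5. Discussion

We have derived the asymptotic normality of online debiasing directly from the one-step identities for the weights and for least squares. Khamaru et al. [9] ask how fast the Gaussian limit is approached. Inequalities (7) and (11) give explicit finite-sample bounds on the two sources of error, but we do not claim that they are sharp. It would also be interesting to know whether the order $\sqrt n$ in Theorem 2 is the largest that an adaptive design can force on every estimator.

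## Appendix A. On the formulation of the statements

These examples explain our reading of (A1) and our restriction to part (b) of [9, Theorem 2]. They refer to the arXiv text of [9], which allows randomized selection algorithms. They are not used in the proofs above. Throughout, $\sigma=1$.

**The moment condition.** Take $d=1$, $x_i=1$, $\Gamma_i=n$ and $\gamma_n=(\log n)^{-2}$. Then (A2) and (A3) hold. Let the $\epsilon_i$ be independent, equal to $\pm2^{i/2}$ with probability $2^{-i-1}$ each, and zero otherwise. Each has mean zero, variance one and finite moments of all orders. Almost surely only finitely many are nonzero, so both terms of (5) tend to zero. Finiteness of the moments for each $n$ separately is therefore not enough.

**Part (a).** With loss matrix $S_n$, this part asserts that $\sup_{\theta^*}\mathbb E\|S_n^{1/2}(\widehat\theta-\theta^*)\|^2\ge d$ for every selection algorithm and every estimator. Take $d=n=2$, let $(k,k')$ be a uniformly random ordering of $\{1,2\}$, and select $x_1=e_k$ and $x_2=e_{k'}/(1+|y_1|)$. Define $\widehat\theta$ by
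$$\langle x_1,\widehat\theta\rangle=y_1,\qquad\langle x_2,\widehat\theta\rangle=y_2-\psi(y_2)/10,$$
where $\psi$ clips its argument to $[-1,1]$. By Gaussian integration by parts, the risk is at most $2-\frac15\mathbb P(|y_2|\le1)+\frac1{100}$.

For every $\theta^*$, with probability at least $1/4$ we have both $|\theta_k^*|\ge|\theta^*_{k'}|$ and $|\epsilon_1|\le1$. On this event $|\langle x_2,\theta^*\rangle|\le1$, and so $|y_2|\le1$ with conditional probability at least $2/5$. The risk is therefore at most $1.99$ for every $\theta^*$.

**Part (c).** This part asserts that every valid level $1-\alpha$ interval for $\langle v,\theta^*\rangle$ has worst-case expected length at least $2z_{1-\alpha/2}\,\mathbb E(v^\top S_n^{-1}v)^{1/2}$, where $z_q$ denotes the Gaussian quantile. Take $d=n=1$ and $v=1$. Let $x_1=\eta$ with probability $\alpha/2$, and $x_1=1$ otherwise. Report a single point in the first case and $y_1\pm z_{1-\alpha/4}$ in the second. The coverage is at least $(1-\alpha/2)^2\ge1-\alpha$, and the length is at most $2z_{1-\alpha/4}$. The asserted lower bound, however, diverges as $\eta\downarrow0$.

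## References

1. K. S. Azoury and M. K. Warmuth (2001). Relative loss bounds for on-line density estimation with the exponential family of distributions. *Machine Learning* 43, 211–246.
2. E. Bolthausen (1982). Exact convergence rates in some martingale central limit theorems. *Ann. Probab.* 10, 672–688.
3. F. Chen, J. Qian, A. Rakhlin and N. Zhivotovskiy (2026). Self-normalized martingales and uniform regret bounds for linear regression. arXiv:2605.01628.
4. Y. S. Chow (1960). A martingale inequality and the law of large numbers. *Proc. Amer. Math. Soc.* 11, 107–111.
5. Y. Deshpande, L. Mackey, V. Syrgkanis and M. Taddy (2018). Accurate inference for adaptive linear models. *ICML*. arXiv:1712.06695.
6. L. E. Dubins and L. J. Savage (1965). A Tchebycheff-like inequality for stochastic processes. *Proc. Natl. Acad. Sci. USA* 53, 274–275.
7. A. Dvoretzky (1972). Asymptotic normality for sums of dependent random variables. *Proc. Sixth Berkeley Symp. Math. Statist. Probab.*, Vol. 2.
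8. H. Hu and D. Simchi-Levi (2026). Tight sequential confidence intervals for online kernel regression. arXiv:2611.19772.
9. K. Khamaru, Y. Deshpande, T. Lattimore, L. Mackey and M. J. Wainwright. Near-optimal inference in adaptive linear regression. arXiv:2107.02266.
10. R. A. Khan (2009). $L_p$-version of the Dubins–Savage inequality and some exponential inequalities. *J. Theoret. Probab.* 22.
11. T. L. Lai and C. Z. Wei (1982). Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems. *Ann. Statist.* 10, 154–166.
12. T. Lattimore (2023). A lower bound for linear and kernel regression with adaptive covariates. *COLT*, PMLR 195, 2095–2113.
13. V. Vovk (2001). Competitive on-line statistics. *Int. Statist. Rev.* 69, 213–248.
14. M. Ying, K. Khamaru and C.-H. Zhang (2023). Adaptive linear estimating equations. *NeurIPS*. arXiv:2307.07320.
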